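\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{pbm}[lma]{Problem}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\ca}{$C^*$-al\-ge\-bra}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\lls}{\ll_{\soft}}
\newcommand{\Td}{T_{\mathrm{diff}}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}

\begin{document}

\title{The soft part of the Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the soft elements in the Cuntz semigroup of a \ca{} need not form a $\Cu$-semigroup, even for a unital AF-algebra.
This solves a problem of Antoine, Perera and Thiel.
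The obstruction is tracial: if the soft part is a $\Cu$-semigroup, then limits of diffuse traces are diffuse.

For \ca{s} of stable rank one or real rank zero with strict comparison by traces, there is no other obstruction.
When it vanishes, we compute the soft part and prove that it has almost algebraic order.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz semigroup $\Cu(A)$ of a \ca{} $A$ records how the positive elements in the stabilization of $A$ compare with each other.
Coward, Elliott and Ivanescu \cite{CEI} proved that it is a \emph{$\Cu$-semigroup}.
In particular, each of its elements is the supremum of a sequence that increases for the way-below relation.
This is axiom (O2), and it is behind most approximation arguments in the subject.

Classes of projections are compact in $\Cu(A)$.
Their continuous counterparts are the \emph{soft} elements: $x$ is soft if every $x'\ll x$ satisfies $(k+1)x'\leq kx$ for some $k$.
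A typical example is the class of a positive element with spectrum $[0,1]$ in a simple \ca{}.
Under strict comparison, soft elements are determined by their ranks, so they make up the part of $\Cu(A)$ that one can hope to compute from traces.

Antoine, Perera and Thiel showed in \cite[Section~5.3]{APT} that the soft elements of a $\Cu$-semigroup $S$ form a submonoid $S_\soft$ that is closed under suprema of increasing sequences.
In \cite[Problem~5.3.14]{APT} they asked whether $S_\soft$ is always a $\Cu$-semigroup.
They also asked whether this is at least true when $S$ satisfies the almost algebraic order axiom (O5), as $\Cu(A)$ does, and whether (O5) then passes to $S_\soft$.

Positive answers are known in two main cases.
The first is that of simple, stably finite semigroups satisfying (O5) and (O6); see \cite[Proposition~5.3.18]{APT}.
The second concerns the strongly soft elements of Thiel and Vilalta \cite{TVsoft}, which are the soft ones if $A$ is residually stably finite.
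Asadi-Vasfi, Thiel and Vilalta \cite{ATV} proved that these form a sub-$\Cu$-semigroup whenever $A$ has the Global Glimm Property.
In general, $S_\soft$ has a way-below relation of its own, which need not be the restriction of that of $S$.
For instance, $\infty$ is compact in $\Cu(\mathbb{C})_\soft=\{0,\infty\}$, but not in $\Cu(\mathbb{C})$.

In this paper we answer the first two questions in the negative, and we locate the obstruction.
We call a lower semicontinuous trace \emph{diffuse} if it is of type~II on each hereditary subalgebra on which it is bounded; see Definition~\ref{dfn:diffuse}.
For an arbitrary \ca{} $A$, we prove that if $\Cu(A)_\soft$ satisfies (O2), then the cone $\Td(A)$ of diffuse traces is closed; see Theorem~\ref{thm:necessary}.
The reason is that the rank of a soft element is forced to blow up along diffuse traces that approach a trace of type~I, while there is no slowest way of doing so.
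It follows that the soft part is not a $\Cu$-semigroup for the group \ca{s} of the infinite symmetric group and of the discrete Heisenberg group.

We then prove the converse for \ca{s} that have strict comparison by traces and an ideal-filtered Cuntz semigroup.
The latter condition holds automatically for stable rank one and for real rank zero.
In this class, $\Cu(A)_\soft$ is a $\Cu$-semigroup if and only if $\Td(A)$ is closed, if and only if taking ranks gives an isomorphism
\[
\Cu(A)_\soft\cong\big\{ (\tau(a))_{\tau\in\Td(A)} : a\in(A\otimes\KK)_+ \big\}.
\]
When these conditions hold, the soft part also satisfies (O5); see Theorem~\ref{thm:main}.
In particular, this decides all three questions for every AF-algebra.
To realize ranks we use a compression and rounding argument from recent work of Thiel \cite{Thi}.
There it is combined with the Global Glimm Property, which is not available in our setting.

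\section{Preliminaries}

We write $\KK$ for the compact operators on $\ell^2(\mathbb{N})$.
Given a \ca{} $A$ and $a\in(A\otimes\KK)_+$, we let $\her(a)$ be the hereditary subalgebra of $A\otimes\KK$ generated by $a$.
We fix an isomorphism $\KK\otimes\KK\cong\KK$, and use it to view finite direct sums, and direct sums of null sequences, as elements of $A\otimes\KK$.
No separability is assumed.

\subsection{Cuntz semigroups and soft elements}

We refer to \cite{APT} for the material in this subsection.

\begin{pgr}
Let $S$ be a positively ordered monoid.
One writes $x'\ll x$ if every increasing sequence whose supremum dominates $x$ has a term that dominates $x'$.
One calls $S$ a \emph{$\Cu$-semigroup} if it satisfies:
\begin{itemize}
\item[(O1)] Increasing sequences have suprema.
\item[(O2)] Each element is the supremum of a $\ll$-increasing sequence.
\item[(O3)] The relation $\ll$ is compatible with addition.
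\item[(O4)] Suprema of increasing sequences are compatible with addition.
\end{itemize}
We set $\infty x:=\sup_n nx$.
If $x'\ll x$ in a $\Cu$-semigroup, then there is a chain $x'\ll x_1\ll x_2\ll\cdots$ with $x_j\ll x$ for all $j$.
If $x'\ll\infty y$, then there is $y'\ll y$ with $x'\ll\infty y'$.
We use both facts without further comment.

The \emph{almost algebraic order} axiom reads as follows:
\begin{itemize}
\item[(O5)] If $x'\ll x$, $y'\ll y$ and $x+y\leq z$, then there is $u$ with $x'+u\leq z\leq x+u$ and $y'\leq u$.
\end{itemize}
\end{pgr}

\begin{pgr}
\label{pgr:Cu}
Given $a,b\in(A\otimes\KK)_+$, one writes $a\precsim b$ if $a$ is a limit of elements $r^*br$.
The associated classes $[a]$ form the Cuntz semigroup $\Cu(A)$.
It is a $\Cu$-semigroup satisfying (O5); see \cite{CEI}, \cite{RW} and \cite[Chapter~4]{APT}.
We have $[(a-\varepsilon)_+]\ll[a]$ for $\varepsilon>0$, and these elements have supremum $[a]$.
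Further, $[a]\leq\infty[b]$ if and only if $a$ lies in the closed ideal generated by $b$.

We will use R{\o}rdam's lemma \cite[Proposition~2.4]{Ror} in the following form.
If $a\precsim b$ and $\varepsilon>0$, then there is $v$ with $v^*v=(a-\varepsilon)_+$ and $vv^*\in\her(b)$.
The polar decomposition of $v$ gives an isomorphism $\her(v^*v)\cong\her(vv^*)$ that preserves all traces of $A\otimes\KK$.
\end{pgr}

\begin{pgr}
\label{pgr:soft}
An element $x$ of a $\Cu$-semigroup $S$ is \emph{soft} if for each $x'\ll x$ there is $k\geq1$ with $(k+1)x'\leq kx$.
Every element of the form $\infty x$ is soft.
By \cite[Theorem~5.3.11]{APT}:
\begin{enumerate}
\item The set $S_\soft$ of soft elements is a submonoid, and it is closed under suprema of increasing sequences.
\item If $y$ is soft and $x\leq\infty y$, then $x+y$ is soft.
\end{enumerate}
Thus, suprema of increasing sequences in $S_\soft$ are computed in $S$, and $S_\soft$ satisfies (O1) and (O4).
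We denote the way-below relation of the ordered set $S_\soft$ by $\lls$, and we reserve $\ll$ for that of $S$.
\end{pgr}

\begin{lma}
\label{lma:series}
Let $(x_j)_{j\geq1}$ and $(q_j)_{j\geq1}$ be sequences in a $\Cu$-semigroup such that $x_j\ll\infty q_j$ and $q_j\leq2x_{j+1}$ for all $j$.
Then $z:=\sum_{j\geq1}q_j$ is soft, and $x_1\ll\infty z$.
\end{lma}
\begin{proof}
Each $q_j$ is dominated by a finite multiple of $q_{j+1}$.
Given $z'\ll z$, choose $n$ such that $z'\leq s:=q_1+\dots+q_n$, and then $k\geq1$ such that $s\leq kq_{n+1}$.
We get
\[
(k+1)z'\leq ks+s\leq k(s+q_{n+1})\leq kz.
\]
The last assertion holds since $q_1\leq z$.
\end{proof}

\subsection{Traces}

\begin{pgr}
\label{pgr:traces}
We let $T(A)$ be the cone of lower semicontinuous traces $\tau\colon(A\otimes\KK)_+\to[0,\infty]$.
The \emph{rank} of $[a]$ at $\tau$ is $d_\tau([a]):=\lim_n\tau(a^{1/n})$.
The map $d_\tau$ preserves addition, order and suprema of increasing sequences.

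By \cite[Section~3]{ERS}, $T(A)$ is a compact Hausdorff space, in which a net $(\tau_i)_i$ converges to $\tau$ if and only if
$\limsup_i\tau_i((a-\varepsilon)_+)\leq\tau(a)\leq\liminf_i\tau_i(a)$
for all positive $a$ and all $\varepsilon>0$.
In that case
\begin{equation}
\label{eq:conv}
\limsup_i d_{\tau_i}(x')\leq d_\tau(x)\leq\liminf_i d_{\tau_i}(x)
\quad\text{ whenever }x'\ll x.
\end{equation}
If $A$ is unital, then the tracial states embed continuously into $T(A)$.

Given $\tau\in T(A)$ and a closed ideal $I$ of $A\otimes\KK$, we let $\tau^I\in T(A)$ be the trace that agrees with $\tau$ on $I_+$ and is infinite elsewhere.
\end{pgr}

\begin{pgr}
\label{pgr:rankAsValue}
Every rank function is an evaluation function.
Indeed, given $c\in(A\otimes\KK)_+$, choose continuous functions $g_k\geq0$ on $[0,\|c\|]$ that vanish at $0$, with $\|g_k\|\to0$ and $\sum_kg_k=1$ on $(0,\|c\|]$.
(Take a partition of unity and divide its $n$-th member into $n$ equal parts.)
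Then
\[
d_\tau([c])=\sum_k\tau(g_k(c))=\tau\Big(\bigoplus_kg_k(c)\Big)
\]
for all $\tau\in T(A)$.
The partial sums of $\sum_kg_k(c)$ are an approximate unit for $\her(c)$.
\end{pgr}

\begin{pgr}
Following Ng and Robert \cite{NR}, we say that $A$ has \emph{strict comparison by traces} if $x\leq y$ in $\Cu(A)$ whenever there is $\gamma\in(0,1)$ such that $d_\tau(x)\leq\gamma d_\tau(y)$ for all $\tau\in T(A)$.
For exact \ca{s} this is equivalent to almost unperforation of $\Cu(A)$.
In particular, it holds for AF-algebras.
\end{pgr}

\section{Diffuse traces}

In this section we identify the traces at which soft elements can have finite rank.
Throughout, $A$ is an arbitrary \ca{}.

Let $\tau\in T(A)$ and $a\in(A\otimes\KK)_+$ satisfy $d_\tau([a])<\infty$.
Then $\tau$ restricts to a bounded trace on $\her(a)$, of norm $d_\tau([a])$.
We let $N(\tau,a)$ denote the finite von Neumann algebra generated by $\her(a)$ in the corresponding GNS-representation.
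If $b\in\her(a)_+$, then $N(\tau,b)$ is isomorphic to the corner of $N(\tau,a)$ given by the support projection of $b$.

\begin{dfn}
\label{dfn:diffuse}
We call $\tau\in T(A)$ \emph{diffuse} if $N(\tau,a)$ has no nonzero summand of type~I, for every $a\in(A\otimes\KK)_+$ with $d_\tau([a])<\infty$.
We let $\Td(A)$ denote the set of diffuse traces.
\end{dfn}

A tracial state $\tau$ on a unital \ca{} is diffuse if and only if $\pi_\tau(A)''$ is of type~$\mathrm{II}_1$.
Indeed, every $N(\tau,a)$ is then a corner of $\pi_\tau(A)''\mathbin{\bar\otimes}B(\ell^2)$, and $N(\tau,1)=\pi_\tau(A)''$.

\begin{lma}
\label{lma:cone}
The set $\Td(A)$ is closed under finite sums and under multiplication by scalars in $(0,\infty)$.
\end{lma}
\begin{proof}
The claim about scalars is clear.
Let $\tau=\tau_1+\tau_2$ with $\tau_1,\tau_2$ diffuse, and let $d_\tau([a])<\infty$.
Each $\tau_i$ extends to a normal trace on $N(\tau,a)$, and $N(\tau_i,a)$ is the summand on which this extension is faithful.
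Thus, both extensions vanish on the type~I part of $N(\tau,a)$.
Since their sum is faithful, that part is zero.
\end{proof}

\begin{lma}
\label{lma:softII}
Let $[b]\in\Cu(A)$ be soft, and let $\tau\in T(A)$ satisfy $d_\tau([b])<\infty$.
Then $N(\tau,b)$ has no nonzero summand of type~I.
\end{lma}
\begin{proof}
Otherwise, $N(\tau,b)$ has a nonzero summand of the form $C(X,M_m)$.
Evaluating at a suitable point of $X$, we see that $\her(b)$ has a finite-dimensional irreducible representation.
Extend it to an irreducible representation $\pi$ of $A\otimes\KK$.
Then $\pi(b)$ has finite rank $n\geq1$, and $\pi((b-\varepsilon)_+)$ has the same rank for small $\varepsilon>0$.
By softness, $(k+1)[(b-\varepsilon)_+]\leq k[b]$ for some $k$.
Taking ranks in $\pi$ gives $(k+1)n\leq kn$, which is absurd.
\end{proof}

\begin{prp}
\label{prp:diffuse}
For $\tau\in T(A)$, the following are equivalent:
\begin{enumerate}
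\item The trace $\tau$ is diffuse.
\item Whenever $x'\ll x$, $d_\tau(x)<\infty$ and $\varepsilon>0$, there is $q\leq2x$ with $x'\ll\infty q$ and $d_\tau(q)<\varepsilon$.
\item Whenever $x'\ll x$ and $d_\tau(x)<\infty$, there is a soft element $y\geq x'$ with $d_\tau(y)<\infty$.
\end{enumerate}
\end{prp}
\begin{proof}
To show that~(1) implies~(2), write $x=[a]$ and $d:=d_\tau(x)$.
If $d=0$, take $q:=x$.
Otherwise, choose $n\geq1$ and $\delta>0$ with $d/n+\delta<\varepsilon$.
Since $N(\tau,a)$ is of type~$\mathrm{II}_1$, it contains a unital copy of $M_n$.

The bounded sequences in $\her(a)$ that are Cauchy for the $2$-norm of $\tau$ form a \ca{}, which maps onto $N(\tau,a)$ by Kaplansky's density theorem.
The cone $C_0((0,1],M_n)$ is projective \cite[Theorem~10.2.1]{Lor}, so the embedding of $M_n$ lifts to a contractive order-zero map into this algebra.
A sufficiently late coordinate of the lift is a contractive order-zero map $\varphi\colon M_n\to\her(a)$ with $\tau(\varphi(1))>d-\delta$.

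Set $e:=[\varphi(e_{11})]$.
Then $ne\leq x$ and $nd_\tau(e)>d-\delta$.
Choose $e'\ll e$ with $nd_\tau(e')>d-\delta$, and use (O5) to find $c$ with
\[
ne'+c\leq x\leq ne+c.
\]
Then $d_\tau(c)<\delta$.
It follows that
\[
e+c\leq2x,\qquad x\leq n(e+c),\quad\text{ and }\quad d_\tau(e+c)<d/n+\delta<\varepsilon.
\]
Thus, $q:=e+c$ has the desired properties.

To show that~(2) implies~(3), choose a chain $x'=x_1\ll x_2\ll\cdots$ below $x$.
For each $j$, choose $q_j\leq2x_{j+1}$ with $x_j\ll\infty q_j$ and $d_\tau(q_j)<2^{-j}$.
By Lemma~\ref{lma:series}, $z:=\sum_jq_j$ is soft, and a finite multiple $y$ of $z$ dominates $x'$.
Since $d_\tau(z)\leq1$, we have $d_\tau(y)<\infty$.

To show that~(3) implies~(1), let $d_\tau([a])<\infty$ and $\varepsilon>0$.
Choose a soft element $[b]\geq[(a-\varepsilon)_+]$ of finite rank at $\tau$.
By Paragraph~\ref{pgr:Cu}, $N(\tau,(a-2\varepsilon)_+)$ is isomorphic to a corner of $N(\tau,b)$.
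Its type~I part is therefore zero, by Lemma~\ref{lma:softII}.
These algebras are corners of $N(\tau,a)$, given by projections that increase to the unit as $\varepsilon$ decreases to $0$.
Hence, the type~I part of $N(\tau,a)$ is zero as well.
\end{proof}

It is known that soft elements in almost unperforated $\Cu$-semigroups are compared by functionals; see \cite[Theorem~5.3.12]{APT}.
We need to know that the diffuse traces are enough.

\begin{prp}
\label{prp:comparison}
Assume that $A$ has strict comparison by traces, and let $y,z\in\Cu(A)_\soft$.
Then $y\leq z$ if and only if $d_\tau(y)\leq d_\tau(z)$ for all $\tau\in\Td(A)$.
\end{prp}
\begin{proof}
Only the backward implication needs an argument.
Let $\tau\in T(A)$ satisfy $d_\tau(z)<\infty$, and let $I$ be the closed ideal generated by a representative of $z$.
If $x'\ll x$ and $d_{\tau^I}(x)<\infty$, then $x\leq\infty z$, and so $x'$ is dominated by a finite multiple of $z$.
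Thus, $\tau^I$ is diffuse by Proposition~\ref{prp:diffuse}, and we get
\[
d_\tau(y)\leq d_{\tau^I}(y)\leq d_{\tau^I}(z)=d_\tau(z).
\]
It follows that $d_\tau(y)\leq d_\tau(z)$ for all $\tau\in T(A)$.

Given $y'\ll y$, choose $k\geq1$ with $(k+1)y'\leq ky$.
Then $d_\tau(y')\leq\frac{k}{k+1}d_\tau(z)$ for all $\tau\in T(A)$, whence $y'\leq z$.
Since $y'$ was arbitrary, we obtain $y\leq z$.
\end{proof}

\section{The obstruction}

We now prove the necessary condition.
It requires no regularity assumptions.

\begin{thm}
\label{thm:necessary}
Let $A$ be a \ca{}.
If $\Cu(A)_\soft$ satisfies \textup{(O2)}, then $\Td(A)$ is closed in $T(A)$.
\end{thm}
\begin{proof}
Let $\tau$ belong to the closure of $\Td(A)$.
To verify condition~(3) of Proposition~\ref{prp:diffuse}, let $x'\ll x$ with $d_\tau(x)<\infty$.
Choose $u\ll x$ and a chain $x'\ll x_1\ll x_2\ll\cdots$ below $u$.

The soft element $\infty x_1$ is the supremum of a $\lls$-increasing sequence of soft elements.
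This supremum is computed in $\Cu(A)$, and $x'\ll\infty x_1$.
We therefore obtain a soft element $y$ with
\[
x'\leq y\lls\infty x_1.
\]
It remains to show that $d_\tau(y)<\infty$.

Assume that $d_\tau(y)=\infty$, and set $C:=d_\tau(x)+1$.
Applying~\eqref{eq:conv} to a net of diffuse traces converging to $\tau$, we find $\tau_1,\tau_2,\ldots\in\Td(A)$ with
\[
d_{\tau_l}(u)\leq C\quad\text{ and }\quad d_{\tau_l}(y)\geq l^2
\]
for all $l$.
By Lemma~\ref{lma:cone}, the trace $\tau_1+\dots+\tau_j$ is diffuse, and $x_{j+1}$ has finite rank at this trace.
Thus, Proposition~\ref{prp:diffuse} gives $q_j$ such that
\[
q_j\leq2x_{j+1},\qquad x_j\ll\infty q_j,\quad\text{ and }\quad d_{\tau_l}(q_j)<2^{-j}\ \text{ for }l\leq j.
\]
By Lemma~\ref{lma:series}, the element $z:=\sum_jq_j$ is soft and $\infty x_1\leq\infty z$.
Using that $q_j\leq2u$ for the terms with $j<l$, we get
\[
d_{\tau_l}(z)\leq2C(l-1)+\sum_{j\geq l}2^{-j}\leq2Cl.
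\]
The sequence $(kz)_k$ is increasing in $\Cu(A)_\soft$, and its supremum dominates $\infty x_1$.
Hence, there is $k$ with $y\leq kz$.
This implies $l^2\leq2Ckl$ for all $l$, a contradiction.
\end{proof}

\begin{cor}
\label{cor:counter}
There is a unital AF-algebra $A$ such that $\Cu(A)_\soft$ is not a $\Cu$-semigroup.
In particular, the soft part of a $\Cu$-semigroup satisfying \textup{(O5)} need not be a $\Cu$-semigroup.
\end{cor}
\begin{proof}
Let $A$ be the algebra of sequences in the CAR algebra that converge to a scalar.
It is the unitization of a countable direct sum of CAR algebras, and hence AF.
Let $\tau_n$ be the trace of the $n$-th coordinate.
Each $\tau_n$ generates a $\mathrm{II}_1$-factor, and $(\tau_n)_n$ converges to the character that takes the limit of a sequence.
Thus, $\Td(A)$ is not closed, and Theorem~\ref{thm:necessary} applies.
\end{proof}

\section{Computation of the soft part}

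In this section we prove a converse of Theorem~\ref{thm:necessary}.
The first step is to make Proposition~\ref{prp:diffuse} uniform in the trace.

\subsection{Soft elements of prescribed rank}

\begin{pgr}
\label{pgr:filtered}
Following Thiel and Vilalta \cite{TVglimm}, a $\Cu$-semigroup is \emph{ideal-filtered} if, whenever $v'\ll v$ and $v\ll\infty y_1,\infty y_2$, there is $q$ with $q\ll y_1,y_2$ and $v'\ll\infty q$.
Interpolating between $v'$ and $v$, one obtains the same statement for finitely many elements $y_1,\ldots,y_r$.
It is shown in \cite{TVglimm} that $\Cu(A)$ is ideal-filtered if $A$ has stable rank one, real rank zero, or the Global Glimm Property.
\end{pgr}

\begin{lma}
\label{lma:small}
Assume that $\Cu(A)$ is ideal-filtered and that $\Td(A)$ is closed.
Let $x'\ll x$ in $\Cu(A)$, and let $\varepsilon>0$.
Then there is a soft element $w$ such that $x'\ll\infty w$, and such that $d_\tau(w)\leq\varepsilon d_\tau(x)$ for all $\tau\in\Td(A)$.
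\end{lma}
\begin{proof}
We first find an element $q\leq x$ that has these properties except for softness.
The set
\[
K:=\{\tau\in\Td(A):d_\tau(x)\leq1\}
\]
is closed in $T(A)$ by~\eqref{eq:conv}, and hence compact.
Choose $v$ with $x'\ll v\ll x$.
Given $\tau\in K$, Proposition~\ref{prp:diffuse} provides $q_\tau$ with $v\ll\infty q_\tau$ and $d_\tau(q_\tau)<\varepsilon$.
Choose $q_\tau'\ll q_\tau$ with $v\ll\infty q_\tau'$.
By~\eqref{eq:conv}, we have $d_\sigma(q'_\tau)<\varepsilon$ for all $\sigma$ in a neighborhood of $\tau$.

Finitely many of these neighborhoods, say those of $\tau_1,\ldots,\tau_r$, cover $K$.
By ideal-filteredness, there is $q$ with
\[
q\leq x,q'_{\tau_1},\ldots,q'_{\tau_r}\quad\text{ and }\quad x'\ll\infty q.
\]
Then $d_\tau(q)<\varepsilon$ for $\tau\in K$.
Rescaling, we get $d_\tau(q)\leq\varepsilon d_\tau(x)$ for all diffuse $\tau$ with $0<d_\tau(x)<\infty$.
If $d_\tau(x)\in\{0,\infty\}$, this inequality holds since $q\leq x$.

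Now choose a chain $x'=x_1\ll x_2\ll\cdots$ below $x$.
Apply the above to $x_j\ll x_{j+1}$ and $2^{-j}\varepsilon$ to obtain $q_j$.
By Lemma~\ref{lma:series}, the element $w:=\sum_jq_j$ is as desired.
\end{proof}

The construction of the elements $c$ and $e$ in the next proof is taken from \cite{Thi}.

\begin{prp}
\label{prp:realize}
Assume that $A$ has strict comparison by traces, that $\Cu(A)$ is ideal-filtered, and that $\Td(A)$ is closed.
Then for every $a\in(A\otimes\KK)_+$ there is a soft element $y$ with $d_\tau(y)=\tau(a)$ for all $\tau\in\Td(A)$.
\end{prp}
\begin{proof}
Let $0<s<t$.
We claim that there is a soft element $y_{s,t}$ such that
\begin{equation}
\label{eq:sandwich}
\tau((a-t)_+)\leq d_\tau(y_{s,t})\leq\tau((a-s)_+)
\end{equation}
for all $\tau\in\Td(A)$.

Choose $s<r<r'<t$, and set $x:=[(a-r)_+]$, $x':=[(a-r')_+]$ and $\delta:=r-s$.
Then $x'\ll x$.
Since $(\lambda-t)_++\delta\leq\lambda-s$ for all real $\lambda>r$, functional calculus gives
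\begin{equation}
\label{eq:room}
\tau((a-t)_+)+\delta d_\tau(x)\leq\tau((a-s)_+)
\end{equation}
for all $\tau\in T(A)$.
By Lemma~\ref{lma:small}, there is a soft element $w=[h]$ such that $x'\leq mw$ for some $m$, and such that $d_\tau(w)\leq\delta d_\tau(x)$ for all diffuse $\tau$.

Applying R{\o}rdam's lemma to $(a-r')_+\precsim h\otimes1_m$, we obtain $v_1,\ldots,v_m$ with $(a-t)_+=\sum_iv_i^*v_i$ and $v_iv_i^*\in\her(h)$.
Set
\[
c:=\sum_{i=1}^mv_iv_i^*\quad\text{ and }\quad e:=\sum_{j\geq1}[(c-j)_+],
\]
where the second sum has finitely many nonzero terms.
Then $[c]\leq w$, and $\tau(c)=\tau((a-t)_+)$ for all $\tau\in T(A)$.
Given $\lambda>0$, the number $n$ of integers $j\geq1$ with $j<\lambda$ satisfies $n\leq\lambda\leq n+1$.
Integrating over the spectrum of $c$, we obtain
\[
d_\tau(e)\leq\tau(c)\leq d_\tau(e)+d_\tau([c])\leq d_\tau(e+w).
\]
Since $e\leq\infty w$, the element $y_{s,t}:=e+w$ is soft by Paragraph~\ref{pgr:soft}.
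We have just verified the first inequality in~\eqref{eq:sandwich}.
For diffuse $\tau$ we also have $d_\tau(y_{s,t})\leq\tau((a-t)_+)+\delta d_\tau(x)$, so the second one follows from~\eqref{eq:room}.
This proves the claim.

By~\eqref{eq:sandwich} and Proposition~\ref{prp:comparison}, the sequence $(y_{1/(n+1),1/n})_n$ is increasing.
Its supremum is soft, and has rank $\tau(a)$ at every diffuse trace $\tau$.
\end{proof}

\subsection{The characterization}

We let $L(A)$ denote the set of functions $\Td(A)\to[0,\infty]$ of the form $\tau\mapsto\tau(a)$, for $a\in(A\otimes\KK)_+$, with pointwise order and addition.
By Paragraph~\ref{pgr:rankAsValue}, taking ranks defines an additive, order-preserving map
\[
\rho\colon\Cu(A)_\soft\to L(A),\qquad\rho(x)(\tau):=d_\tau(x).
\]
To describe $\lls$, we introduce an auxiliary relation.

\begin{dfn}
Given $y,x\in\Cu(A)_\soft$, we write $y\prec x$ if there is $r\in\Cu(A)$ such that $r\ll x$, and such that $d_\tau(y)\leq d_\tau(r)$ for all $\tau\in\Td(A)$.
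\end{dfn}

\begin{thm}
\label{thm:main}
Let $A$ be a \ca{} with strict comparison by traces.
Assume that $A$ has stable rank one or real rank zero, or more generally that $\Cu(A)$ is ideal-filtered.
Then the following are equivalent:
\begin{enumerate}
\item $\Cu(A)_\soft$ is a $\Cu$-semigroup.
\item $\Cu(A)_\soft$ satisfies \textup{(O2)}.
\item $\Td(A)$ is closed in $T(A)$.
\item $\rho\colon\Cu(A)_\soft\to L(A)$ is an isomorphism of ordered monoids.
\end{enumerate}
If these conditions hold, then $\lls$ agrees with $\prec$, and $\Cu(A)_\soft$ satisfies \textup{(O5)}.
\end{thm}
\begin{proof}
It is clear that~(1) implies~(2), and Theorem~\ref{thm:necessary} shows that~(2) implies~(3).
The map $\rho$ is an order-embedding by Proposition~\ref{prp:comparison}, and if~(3) holds, then it is surjective by Proposition~\ref{prp:realize}.

Assume~(4).
Given $a\in(A\otimes\KK)_+$, let $\sigma(a)$ denote the soft element whose rank at each diffuse trace $\tau$ is $\tau(a)$.

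We first show that $y\prec x$ implies $y\lls x$.
Let $r\ll x$ witness $y\prec x$, and let $(z_k)_k$ be an increasing sequence of soft elements with $x\leq\sup_kz_k$.
Then $r\leq z_k$ for some $k$.
Thus $\rho(y)\leq\rho(z_k)$, and so $y\leq z_k$.

To verify (O2), let $x=[a]$ be soft.
Let $f_n$ be the function that is $0$ on $[0,2^{-n-1}]$, is $1$ on $[2^{-n},\infty)$, and is affine in between.
Set $x_n:=\sigma(f_n(a))$.
Since $\tau(f_n(a))$ increases to $d_\tau(x)$, the sequence $(x_n)_n$ is increasing with supremum $x$.
Given $n$, we have $[f_n(a)]\ll x$, and hence $[f_n(a)]\ll x_m$ for all large $m$.
Since $\tau(f_n(a))\leq d_\tau([f_n(a)])$, we get $x_n\prec x_m$ for such $m$.
Thus, a subsequence of $(x_n)_n$ is $\lls$-increasing, as desired.

If $y\lls x$, then $y\leq x_n\prec x$ for some $n$, and so $y\prec x$.
This shows that $\lls$ and $\prec$ agree.
The relation $\prec$ is compatible with addition, because $\ll$ is.
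Hence (O3) holds, and together with Paragraph~\ref{pgr:soft} we obtain~(1).

To verify (O5), let $x'\lls x$, $y'\lls y$ and $x+y\leq z$ in $\Cu(A)_\soft$.
Write $x=[a]$, $y=[b]$ and $z=[c]$.
By the above, there is $n$ with $x'\leq\sigma(f_n(a))$ and $y'\leq\sigma(f_n(b))$.
Since $a\oplus b\precsim c$, Paragraph~\ref{pgr:Cu} gives a positive contraction $h\in\her(c)$ with
\[
\tau(h)=\tau(f_n(a))+\tau(f_n(b))
\]
for all $\tau\in T(A)$.
With $g_k$ as in Paragraph~\ref{pgr:rankAsValue}, set
\[
h':=\bigoplus_kg_k(c)^{1/2}(1-h)g_k(c)^{1/2}.
\]
The series $\sum_kh^{1/2}g_k(c)h^{1/2}$ converges in norm to $h$.
Using lower semicontinuity and the trace identity, we deduce that $\sum_k\tau(g_k(c)^{1/2}hg_k(c)^{1/2})=\tau(h)$, and therefore $\tau(h)+\tau(h')=d_\tau(z)$.
Thus, $u:=\sigma(f_n(b)\oplus h')$ satisfies
\[
\sigma(f_n(a))+u=z.
\]
Since $x'\leq\sigma(f_n(a))\leq x$ and $y'\leq\sigma(f_n(b))\leq u$, we get $x'+u\leq z\leq x+u$ and $y'\leq u$, as desired.
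\end{proof}

\subsection{Examples}

\begin{exa}
Let $S_\infty$ be the group of finitely supported permutations of $\mathbb{N}$.
By Thoma's theorem \cite{Tho}, for $0<t\leq\frac12$ the formula
\[
\tau_t(g)=\prod_{\ell\geq2}\big((1-t)^\ell+t^\ell\big)^{m_\ell(g)},
\]
where $m_\ell(g)$ is the number of $\ell$-cycles of $g$, defines a tracial state on $C^*(S_\infty)$ that generates a $\mathrm{II}_1$-factor.
As $t\to0$, these traces converge to the trivial character.
By Theorem~\ref{thm:necessary}, $\Cu(C^*(S_\infty))_\soft$ is not a $\Cu$-semigroup.
\end{exa}

\begin{exa}
Let $H$ be the discrete Heisenberg group.
The rotation algebras $A_\theta$ are quotients of $C^*(H)$, and their canonical traces give a continuous family $(\tau_\theta)_\theta$ of tracial states on $C^*(H)$.
The trace $\tau_\theta$ is diffuse for irrational $\theta$, while $\tau_0$ generates an abelian von Neumann algebra.
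Hence, $\Cu(C^*(H))_\soft$ is not a $\Cu$-semigroup.
\end{exa}

Representations of type~I are not an obstruction by themselves.

\begin{exa}
Let $A$ be an AF-algebra with a closed ideal $I$ of type~I, such that no hereditary subalgebra of $(A/I)\otimes\KK$ has a finite-dimensional irreducible representation.
For instance, $A$ could be any extension of a UHF-algebra by a direct sum of matrix algebras.

We claim that $\tau\in T(A)$ is diffuse if and only if $d_\tau$ takes only the values $0$ and $\infty$ on $\Cu(I)$.
The forward implication holds since $I$ is of type~I.
Conversely, if this condition holds and $d_\tau([a])<\infty$, then $\tau$ vanishes on $\her(a)\cap(I\otimes\KK)$.
Thus, $N(\tau,a)$ is generated by a \ca{} without finite-dimensional irreducible representations, and so its type~I part is zero.

By~\eqref{eq:conv}, the condition passes to limits.
Indeed, let $\tau$ be a limit of diffuse traces $\tau_i$, and let $x'\ll x$ in $\Cu(I)$ with $d_\tau(x)<\infty$.
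Then $d_{\tau_i}(x')=0$ eventually, whence $d_\tau(x')=0$, and so $d_\tau(x)=0$.

By Theorem~\ref{thm:main}, $\Cu(A)_\soft\cong L(A)$ is a $\Cu$-semigroup satisfying (O5).
If $p\in I$ is a minimal projection, then $\infty[p]\prec\infty[p]$.
Thus, $\infty[p]$ is compact in $\Cu(A)_\soft$, although it is not compact in $\Cu(A)$.
\end{exa}

Theorem~\ref{thm:necessary} holds for all \ca{s}, but our proof of its converse uses both hypotheses of Theorem~\ref{thm:main}.

\begin{pbm}
Let $A$ be an exact \ca{} of stable rank one such that $\Td(A)$ is closed.
Is $\Cu(A)_\soft$ a $\Cu$-semigroup, even if $A$ does not have strict comparison?
\end{pbm}

\end{document}
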